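\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}

\title{A short proof of front propagation for reaction-diffusion equations in layered composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of Freidlin and Koralov on the motion of the interface for a KPP equation in a medium with two layers. One argument covers the three regimes of diffusion across the layers, with constant or variable coefficients. It needs neither a large deviation principle nor a uniqueness theorem for viscosity solutions. The description of the region where the solution tends to one requires two corrections, and we show by examples that both are necessary.
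\end{abstract}

\section{Introduction.}

Let $\beta>-1$, and let $u^\e$ solve the reaction-diffusion equation
\begin{equation}\label{rde}
\frac{\partial u^\e}{\partial t}=\frac{\e}{2}\sum_{i,j=1}^n a_{ij}(x,y)\frac{\partial^2u^\e}{\partial x_i\partial x_j}
+\frac{\e^{-\beta}}{2}\alpha(x,y)\frac{\partial^2u^\e}{\partial y^2}+\frac1\e c(x,y,u^\e)u^\e
\end{equation}
in $\R^n\times[0,1]$, with the Neumann condition at $y=0,1$ and with $u^\e(0,x,y)=g(x)$. The medium has two layers, $I_1=(0,m)$ and $I_2=(m,1)$. For $y\in I_k$ the coefficients are $a^k(x)$, $\alpha^k(x)$, $c^k(x,u)$.

The assumptions are those of Freidlin and Koralov \cite{FK}. The coefficients $a^k,\alpha^k$ are of class $C^2$, bounded, and uniformly positive (definite). The functions $c^k$ are Lipschitz and of KPP type:
\[
0<c^k(x,u)<c^k(x,0)~~\text{for}~0<u<1,\qquad c^k(x,1)=0,\qquad c^k(x,u)<0~~\text{for}~u>1.
\]
In particular, $\tilde c(x,y)=c(x,y,0)$ is bounded. The function $g:\R^n\to[0,1]$ is continuous, and its support $G_0$ is compact and nonempty.

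We also take the notion of solution from \cite{FK}. Let $(X_s,Y_s)$ be the Markov family, depending on $\e$, that satisfies
\[
dX_s=\sqrt\e\,a^{1/2}(X_s,Y_s)\,dW_s,\qquad dY_s=\e^{-\beta/2}\alpha^{1/2}(X_s,Y_s)\,dB_s,
\]
where $W$ and $B$ are independent Brownian motions and $Y$ is reflected at $0$ and $1$. Then $u^\e$ is the bounded continuous function for which
\begin{equation}\label{fk}
u^\e(t,x,y)=\E_{(x,y)}\Big[g(X_t)\exp\Big(\frac1\e\int_0^t c\big(X_r,Y_r,u^\e(t-r,X_r,Y_r)\big)dr\Big)\Big].
\end{equation}

For a single layer, the regions where $u^\e$ tends to zero and to one were found by Freidlin by means of large deviations \cite{F85}. In general they are described by a function $V$ of sup-min type \cite{F91}, \cite{FL}. Two layers are treated in Theorems~2.2 and~3.3 of \cite{FK}, for $x$-independent and $x$-dependent coefficients, respectively. (All references are to the arXiv version.) The proof there passes through the linearized equation. It rests on a large deviation principle for the path of $X$ jointly with the occupation measure of $Y$, in three versions according to the sign of $\beta-1$. For this principle \cite{FK} refers to Liptser \cite{L}, who treats $\beta=1$ and a fast motion that does not depend on the slow one. Fully coupled diffusions are studied in \cite{P}.

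The other established method \cite{ES}, \cite{BES} shows that $\e\ln u^\e$ tends to a viscosity solution of a Hamilton-Jacobi equation with an obstacle. It requires a comparison theorem for semicontinuous solutions, and then a representation formula for the solution. Fast variables are incorporated in \cite{MS} and in \cite{BM}. The latter paper has the geometry of (\ref{rde}) with $\beta=1$, constant diffusion coefficients, and a non-local reaction. For a recent large deviation approach to equations with an obstacle, see \cite{J}.

In this paper we estimate the solution of the nonlinear equation directly. All the information about the fast motion comes from one bound on an eigenfunction, valid for every $\beta>-1$. Occupation measures and the linearized equation play no part. To bound $u^\e$ from above, we weight the trajectories by the integrand in (\ref{fk}) and pass to a weak limit. Any path in the support of the limit gives the required inequality at all intermediate times at once. To bound $u^\e$ from below, we use an explicit barrier around a given path.

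Several ingredients are borrowed. The form of $V$ is Freidlin's. Correcting a test function by an eigenfunction is the method of Evans \cite{E}, used for fronts in \cite{MS}, \cite{BM}. A quadratic penalty around a path is a standard device in control theory. The weighting is a Doob transform, and its use is in the spirit of \cite{DE}. The estimate in a tube by exponential martingales with step functions is the usual one, as in \cite[Lemma~5.1]{L}. The step from $\e\ln u^\e\to0$ to $u^\e\to1$ follows \cite{ES}.

Each of Theorems~2.2 and~3.3 of \cite{FK} asserts that $u^\e\to0$ outside a certain set and that $u^\e\to1$ in its interior. We prove the first assertion as it is stated there. The second one is false if read literally, and we prove it with two corrections.
\begin{itemize}
\item[(a)] For $x$-dependent coefficients, the inequalities defining the set must hold along one and the same path, as they do for a single layer. The set defined in \cite{FK} can be too large (Section~\ref{compare}).
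\item[(b)] At countably many exceptional times, such as the moment when two fronts meet, one must omit the interior points that are reached exactly at that time (Section~\ref{indep}).
\end{itemize}

Section~\ref{test} contains two lemmas. The general theorem is proved in Section~\ref{dep}, and the Huygens principle is deduced from it in Section~\ref{indep}. The results of \cite{FK} on linear equations are recovered in Section~\ref{rem}. The letter $C$ denotes constants that do not depend on~$\e$.

\section{Test functions.}\label{test}

\subsection{Two martingales.}

By (\ref{fk}) and the Markov property,
\[
N_s=u^\e(t-s,X_s,Y_s)\exp\Big(\frac1\e\int_0^s c\big(X_r,Y_r,u^\e(t-r,X_r,Y_r)\big)dr\Big),\qquad 0\le s\le t,
\]
is a bounded continuous martingale. Stop it the first time that $u^\e(t-s,X_s,Y_s)\le1$. This happens by time $t$, and $c<0$ until then, so $N_0\le1$. Thus $0\le u^\e\le1$ and $0\le c(x,y,u^\e)\le\tilde c(x,y)$. We write $w^\e=\e\ln u^\e$.

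Call $\psi\in C^1([0,1])$ {\it admissible} if it is positive, is of class $C^2$ on $[0,m]$ and on $[m,1]$, and satisfies $\psi'(0)=\psi'(1)=0$. For $\xi\in\R^n$, put
\[
q(x,y,\xi)=\frac12(a(x,y)\xi,\xi)+\tilde c(x,y),\qquad
h_\psi(x,y,\xi)=q(x,y,\xi)+\e^{1-\beta}\,\frac{\alpha(x,y)\psi''(y)}{2\psi(y)}.
\]
Given a function $\Phi(t,x)$ of class $C^{1,2}$, put
\[
D(t,x,y)=-\partial_t\Phi+\frac\e2\,{\rm tr}(a\nabla^2\Phi)+h_\psi(x,y,\nabla\Phi)-\tilde c(x,y).
\]
By It\^o's formula,
\begin{equation}\label{Z}
Z_s=\psi(Y_s)\exp\Big(\frac1\e\Phi(t-s,X_s)-\frac1\e\int_0^sD(t-r,X_r,Y_r)\,dr\Big)
\end{equation}
is a positive local martingale. The formula applies since $\psi'$ is Lipschitz and $Y$ spends zero time at $m$. The reflection terms vanish since $\psi'(0)=\psi'(1)=0$.

\begin{lemma}\label{min}
Let $t>0$. Suppose that $w^\e-\Phi-\e\ln\psi$, restricted to times not exceeding $t$, has a finite local minimum at $(t,x,y)$. Then $D+c(x,y,u^\e)\le0$ at this point. (If $y=m$, this holds for at least one of the two one-sided limits in $y$.)
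\end{lemma}

\proof
Add a constant to $\Phi$ so that the minimum is zero. If the assertion fails, then $c>-D$ and $u^\e\ge\psi e^{\Phi/\e}$ at all nearby points with time at most $t$. Start the process at $(x,y)$, and let $\tau>0$ be the exit time of $(t-s,X_s,Y_s)$ from a small ball around $(t,x,y)$. Then $N_0=Z_0$ and $N_\tau>Z_\tau$. This is impossible, since both stopped processes are bounded martingales.
\qed

\subsection{The eigenvalue problem across the layers.}

Let $\kappa>0$, and let $f$ be a bounded function of $y$. We recall from Sturm-Liouville theory that the top Neumann eigenvalue of $\psi\mapsto\frac\kappa2\alpha(x,\cdot)\psi''+f\psi$ is
\begin{equation}\label{ray}
\Lambda^x_\kappa(f)=\max_{0\ne\psi\in H^1(0,1)}
\frac{\int_0^1\big(f\psi^2/\alpha-\kappa(\psi')^2/2\big)dy}{\int_0^1\psi^2/\alpha\;dy},
\end{equation}
and that the maximum is attained at a positive eigenfunction. This eigenfunction is admissible if $f$ is constant on each layer.

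Let $q^k(x,\xi)$ be the value of $q$ in the layer $I_k$. Let $\pi_k(x)$ be the mass of $I_k$ under the probability measure proportional to $dy/\alpha(x,y)$. Define
\[
H(x,\xi)=\begin{cases}
\max(q^1,q^2), & -1<\beta<1,\\
\Lambda_1^x\big(q(x,\cdot,\xi)\big), & \beta=1,\\
\pi_1q^1+\pi_2q^2, & \beta>1,
\end{cases}
\qquad\quad
\ell(x,v)=\max_{\xi}\big((\xi,v)-H(x,\xi)\big).
\]
In each case $H$ is continuous and lies between $\min_kq^k$ and $\max_kq^k$. As a function of $\xi$, it is a supremum of averages of $q^1$ and $q^2$ shifted by constants, so it is uniformly convex. Hence the maximizer $\xi(x,v)$ in the definition of $\ell$ is unique, is bounded by $C(1+|v|)$, and is therefore continuous. It follows that $\ell$ is continuous and
\begin{equation}\label{growth}
|H(x,\xi)|\le C(1+|\xi|^2),\qquad|\ell(x,v)|\le C(1+|v|^2),\qquad\ell(x,0)<0.
\end{equation}

\begin{lemma}\label{cell}
For all $z,\xi\in\R^n$ there are admissible functions $\psi_\e$ such that, as $\e\downarrow0$, $\e\ln\psi_\e\to0$ uniformly and
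\[
|h_{\psi_\e}(x,y,\xi)-H(z,\xi)|\le C|x-z|+o(1).
\]
Here $o(1)$ does not depend on $x,y$, and one constant $C$ serves for all $x,z,\xi$ in a given bounded set.
\end{lemma}

\proof
Put $\kappa=\e^{1-\beta}$, $q_z=q(z,\cdot,\xi)$, $\alpha_z=\alpha(z,\cdot)$, and $\Lambda=\Lambda^z_\kappa(q_z)$. Note that $\min q_z\le\Lambda\le\max q_z$. Let $\psi=\psi_\e$ be the eigenfunction with $\psi(0)=1$. The function $\chi=\psi'/\psi$ vanishes at $0$ and $1$ and satisfies
\[
\chi'+\chi^2=\frac{2(\Lambda-q_z)}{\kappa\alpha_z}.
\]
Integration gives $\int_0^1\chi^2dy\le C/\kappa$. Therefore $|\ln\psi|\le C\kappa^{-1/2}$, and $\e|\ln\psi|\le C\e^{(1+\beta)/2}\to0$.

Next, $\Lambda\to H(z,\xi)$. For $\beta=1$ there is nothing to prove. For $\beta<1$ we have $\kappa\to0$, and it suffices to insert in (\ref{ray}) a function supported in the layer where $q_z$ is larger. For $\beta>1$ we have $\kappa\to\infty$, so $\psi\to1$ uniformly, and we pass to the limit in the identity $\int_0^1(\Lambda-q_z)\psi/\alpha_z\,dy=\frac\kappa2\int_0^1\psi''dy=0$. Finally,
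\[
h_\psi(x,\cdot,\xi)-\Lambda=q_x-q_z+\Big(\frac{\alpha_x}{\alpha_z}-1\Big)(\Lambda-q_z),
\]
and the right-hand side is at most $C|x-z|$ in absolute value.
\qed

\section{Coefficients that depend on $x$.}\label{dep}

\subsection{Logarithmic asymptotics of solutions.}

Let $\mathcal C_{t,x}$ be the set of paths $\varphi\in H^1([0,t],\R^n)$ with $\varphi_0=x$ and $\varphi_t\in G_0$. Define
\begin{equation}\label{V}
A_s(\varphi)=-\int_0^s\ell(\varphi_r,\dot\varphi_r)\,dr,\qquad
V(t,x)=\sup_{\varphi\in\mathcal C_{t,x}}\ \min_{0\le s\le t}A_s(\varphi).
\end{equation}
The function $V$ is finite, and $V\le0$ because $A_0=0$.

\begin{theorem}\label{log}
The function $V$ is continuous for $t>0$, the supremum in (\ref{V}) is attained, and
\[
\lim_{\e\downarrow0}\e\ln u^\e(t,x,y)=V(t,x)
\]
uniformly on compact subsets of $(0,\infty)\times\R^n\times[0,1]$.
\end{theorem}

\proof
Let $\e\downarrow0$ along a sequence, let $(t_\e,x_\e)\to(t,x)$ with $t>0$, and suppose that $w^\e(t_\e,x_\e,y_\e)\to w\in[-\infty,0]$. We prove that $w\le\min_sA_s(\varphi)$ for some $\varphi\in\mathcal C_{t,x}$, and that $w\ge V(t,x)$. Then $w=V(t,x)$ and the supremum is attained. Since the sequences are arbitrary, continuity and uniform convergence follow as well.

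\medskip\noindent{\it Upper bound.}
We may assume that $w>-\infty$. Start the process at $(x_\e,y_\e)$, take the martingale $N$ with $t_\e$ in place of $t$, and define a probability measure by
\[
d\Q_\e=\frac{N_{t_\e}}{N_0}\,d\PP.
\]
The density is at most $e^{C/\e}$, and it vanishes unless $X_{t_\e}\in G_0$.

Let $[X]$ be the H\"older seminorm of order $1/3$ of $X$ on $[0,t+1]$. Each coordinate of $\e^{-1/2}(X-x_\e)$ is a Brownian motion run with a clock of bounded rate. For Brownian motion on a bounded interval this seminorm has Gaussian tails, by Fernique's theorem. Hence $\PP([X]>M)\le Ce^{-M^2/(C\e)}$, and $\Q_\e([X]>M)\to0$ for a large fixed $M$. So, along a subsequence, the laws of $X$ under $\Q_\e$ converge weakly in $C([0,t+1],\R^n)$.

Let $\varphi$ be any path in the support of the limit. The $\Q_\e$-probability of each neighborhood of $\varphi$ is bounded away from zero for small $\e$. In particular, $\varphi_0=x$ and $\varphi_t\in G_0$. Fix $s<t$ and $\delta>0$, and let $\Gamma$ be the event $\{\sup_{r\le s}|X_r-\varphi_r|<\delta\}$. The martingale property gives $N_0\Q_\e(\Gamma)=\E(N_s;\Gamma)$ for small $\e$. Since $u^\e\le1$ and $c\le\tilde c$, we obtain
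\begin{equation}\label{tube}
w\le\limsup_{\e\downarrow0}\e\ln\E\Big(\exp\Big(\frac1\e\int_0^s\tilde c(X_r,Y_r)\,dr\Big);\Gamma\Big).
\end{equation}

To estimate the right-hand side, take a step function $\xi$, equal to $\xi_j$ on $[s_j,s_{j+1})$, where $0=s_0<\dots<s_k=s$. Let $Z^j$ be the process (\ref{Z}) with $\Phi=(\xi_j,\cdot)$ and with $\psi$ given by Lemma~\ref{cell} for the pair $(\varphi_{s_j},\xi_j)$. Each $Z^j$ is a supermartingale, so $\Pi=\prod_jZ^j_{s_{j+1}}/Z^j_{s_j}$ satisfies $\E\Pi\le1$. On $\Gamma$, Lemma~\ref{cell} gives
\begin{align*}
\int_0^s\tilde c(X_r,Y_r)\,dr\le\e\ln\Pi
&+\sum_j\Big(H(\varphi_{s_j},\xi_j)(s_{j+1}-s_j)-(\xi_j,\varphi_{s_{j+1}}-\varphi_{s_j})\Big)\\
&+2\delta\sum_j|\xi_j|+C(\delta+\omega)+o(1).
\end{align*}
Here $\omega$ is the largest oscillation of $\varphi$ on an interval of the partition, $o(1)$ is non-random, and $C$ does not change when the partition is refined. Insert this in (\ref{tube}), let $\delta\downarrow0$, and then refine the partition, keeping the function $\xi$ fixed. The result is
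\begin{equation}\label{dual}
w\le\int_0^sH(\varphi_r,\xi_r)\,dr-\int_0^s(\xi_r,d\varphi_r).
\end{equation}
By continuity in $s$, this also holds for $s=t$.

By (\ref{growth}) and (\ref{dual}), the linear functional $\xi\mapsto\int_0^t(\xi_r,d\varphi_r)$ on step functions is bounded in the $L^2$ norm. Thus $\varphi\in\mathcal C_{t,x}$. The right-hand side of (\ref{dual}) is now continuous in $\xi\in L^2$, so we may substitute $\xi_r=\xi(\varphi_r,\dot\varphi_r)$. This gives $w\le A_s(\varphi)$ for every $s\in[0,t]$.

\medskip\noindent{\it Lower bound.}
Fix $b<V(t,x)$ and $\eta>0$. By (\ref{growth}) and the continuity of $\ell$, the functional $\min_sA_s$ is continuous on $H^1$. Also, $\{g>0\}$ is dense in $G_0$. Hence there is a polynomial path $\varphi$ with $\varphi_0=x$, $g(\varphi_t)>0$, and $A_s(\varphi)>b$ for $s\in[0,t]$. Both $\varphi_s$ and $A_s(\varphi)$ are defined for negative $s$ too. On the tube
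\[
U=\{(s,z):~0\le s\le t+\rho,~|z-\varphi_{t-s}|\le\rho\}
\]
consider the barrier
\[
\Phi(s,z)=b-A_{t-s}(\varphi)-K|z-\varphi_{t-s}|^2-\eta s,\qquad K>0.
\]
Choose $\rho>0$, independently of $K$, so small that $\Phi<0$ on $U$, that $g\ge g(\varphi_t)/2$ within distance $2\rho$ of $\varphi_t$, and that $\ell(z,\dot\varphi_{t-s})\le\ell(\varphi_{t-s},\dot\varphi_{t-s})+\eta/2$ on $U$. By the definition of $\ell$,
\begin{equation}\label{sub}
\partial_s\Phi=(\nabla\Phi,\dot\varphi_{t-s})-\ell(\varphi_{t-s},\dot\varphi_{t-s})-\eta\le H(z,\nabla\Phi)-\frac\eta2\qquad\text{on}~U.
\end{equation}
We claim that, for a suitable $K$, we have $w^\e\ge\Phi$ on $U\times[0,1]$ for all small $\e$. This gives $w\ge\Phi(t,x)=b-\eta t$, and hence $w\ge V(t,x)$.

We start with a crude bound. For $(s,z)\in U$ with $s>0$, start $X$ at $z$ and give it the constant drift $(\varphi_t-\varphi_{t-s})/s$ by Girsanov's theorem. These drifts are uniformly bounded, so the density has second moment at most $e^{C/\e}$. Under the new measure, the event $\{|X_s-\varphi_t|\le2\rho\}$ has probability at least $1/2$ for small $\e$, by Chebyshev's inequality. By the Cauchy-Schwarz inequality, its original probability is at least $e^{-C/\e}/4$. Since $u^\e(s,z,y)\ge\E_{(z,y)}g(X_s)$, we get $w^\e\ge-C$ on $U\times[0,1]$.

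Fix $K$ with $K\rho^2>C$. Then, for small $\e$, the difference $w^\e-\Phi$ exceeds a positive constant on the side $|z-\varphi_{t-s}|=\rho$ of the tube. The same is true on the bottom $s=0$, where $w^\e=\e\ln g\to0$.

Suppose that the claim fails. Then $\mu_\e=\min_{U\times[0,1]}(w^\e-\Phi)<0$ along a sequence, and we may assume that the $(s,z)$-coordinates of the minimum points tend to some $(\bar s,\bar z)$. Take $\psi_\e$ from Lemma~\ref{cell} for the pair $(\bar z,\nabla\Phi(\bar s,\bar z))$. Put
\[
\tilde\Phi=\Phi-|s-\bar s|^2-|z-\bar z|^2,
\]
and let $P_\e$ be a minimum point of $w^\e-\tilde\Phi-\e\ln\psi_\e$ on $U\times[0,1]$. Comparison with the previous minimum points gives
\[
\mu_\e\le(w^\e-\Phi)(P_\e)\le(w^\e-\tilde\Phi)(P_\e)\le\mu_\e+o(1).
\]
Hence the $(s,z)$-coordinates of $P_\e$ also tend to $(\bar s,\bar z)$, and $w^\e\le\Phi+o(1)$ at $P_\e$. The last inequality keeps $P_\e$ off the side and the bottom, so Lemma~\ref{min} applies to $\tilde\Phi$ and $\psi_\e$. Since $\max_U\Phi<0$, it also shows that $u^\e(P_\e)\to0$, so $c-\tilde c\to0$ at $P_\e$. Passing to the limit in Lemma~\ref{min} with the help of Lemma~\ref{cell}, we find that $H(\bar z,\nabla\Phi)\le\partial_s\Phi$ at $(\bar s,\bar z)$. This contradicts (\ref{sub}).
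\qed

\subsection{Position of the interface.}

For $t>0$, define
\begin{equation}\label{G}
G_t=\{x:V(t,x)=0\}=\{x:~\text{there is}~\varphi\in\mathcal C_{t,x}~\text{with}~A_s(\varphi)\ge0~\text{for all}~s\in[0,t]\}.
\end{equation}
Let $G_{t-}=\bigcup_{0<s<t}G_s$ be the set of points reached strictly before time $t$.

\begin{theorem}\label{main}
Let $t>0$. As $\e\downarrow0$,
\begin{align*}
u^\e(t,x,y)&\to0\quad\text{uniformly on compact subsets of}~(\R^n\setminus G_t)\times[0,1],\\
u^\e(t,x,y)&\to1\quad\text{uniformly on compact subsets of}~G_{t-}\times[0,1].
\end{align*}
The set $G_{t-}$ is open, and $G_{t-}={\rm Int}(G_t)$ for all but countably many $t$.
\end{theorem}

\proof
The first assertion is immediate from Theorem~\ref{log}.

Let $x\in G_s$ with $s<t$. If $(t',x')$ is close to $(t,x)$, then $\ell<0$ along the uniform motion from $x'$ to $x$ in time $t'-s$, because $\ell(x,0)<0$. Continue this motion by the path from (\ref{G}). This shows that $V=0$ on a closed ball $U$ around $(t,x)$. In particular, the sets $G_t$ increase, and $G_{t-}$ is an open subset of $G_t$.

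Now let $x_\e\to x$ and $\Phi(t',x')=-|t'-t|^2-|x'-x_\e|^2$. Let $P_\e$ be a minimum point of $w^\e-\Phi$ on $U\times[0,1]$. Since $w^\e\to0$ uniformly on this set, the $(t',x')$-coordinates of $P_\e$ tend to $(t,x)$. Lemma~\ref{min} with $\psi=1$ gives $c\le-D=o(1)$ at $P_\e$. The functions $c^k$ are continuous and are positive for $0\le u<1$, so $u^\e(P_\e)\to1$. By the choice of $P_\e$, we have $u^\e(t,x_\e,y)\ge u^\e(P_\e)$ for every $y$. This proves the second assertion.

Finally, suppose that $x\in{\rm Int}(G_t)\setminus G_{t-}$. Take a ball $O$ with rational center and radius such that $x\in O\subset G_t$. Then $t=\min\{s>0:O\subset G_s\}$, and there are only countably many such balls.
\qed

\subsection{Relation to the formulas of Freidlin and Koralov.}\label{compare}

The answer in \cite{FK} is written in terms of the fractions of time $p=(p_1,p_2)$ spent in the layers, where $p_k\ge0$ and $p_1+p_2=1$. Here we translate (\ref{V}) into that notation. Put
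\[
T(p,x)=p_1c^1(x,0)+p_2c^2(x,0),\qquad R(p,x,v)=\frac12\big((p_1a^1(x)+p_2a^2(x))^{-1}v,v\big).
\]
For $\beta<1$, let $S=0$. For $\beta>1$, let $S(p,x)$ be zero at $p=\pi(x)$ and $+\infty$ elsewhere. For $\beta=1$, let $S(p,x)$ be the infimum of
\[
I^x(\mu)=\sup_{f\in C([0,1])}\Big(\int f\,d\mu-\Lambda_1^x(f)\Big)
\]
over the probability measures $\mu$ with $\mu(I_k)=p_k$. In all cases $S$ is nonnegative and convex in $p$, and
\begin{equation}\label{Hp}
H(x,\xi)=\sup_p\big(p_1q^1(x,\xi)+p_2q^2(x,\xi)-S(p,x)\big).
\end{equation}
Only the case $\beta=1$ needs a proof. Approximating $q=q(x,\cdot,\xi)$ from below by continuous functions gives $I^x(\mu)\ge\int q\,d\mu-\Lambda^x_1(q)$ whenever $\mu(\{m\})=0$. Equality holds for the measure proportional to $\psi^2dy/\alpha$, where $\psi$ is the top eigenfunction for $q$. Indeed, for this measure (\ref{ray}) gives $\Lambda^x_1(f)\ge\Lambda^x_1(q)+\int(f-q)\,d\mu$ for every $f$.

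By (\ref{Hp}), $H(x,\cdot)$ is the Legendre transform of $v\mapsto\inf_p(R+S-T)$. This function is finite, and it is convex because $R$ is jointly convex in $(p,v)$. Therefore
\begin{equation}\label{lp}
-\ell(x,v)=\sup_p\big(T(p,x)-S(p,x)-R(p,x,v)\big).
\end{equation}
The function $\lambda(t,x,x')$ of \cite{FK} is the supremum of $\int_0^t(T-S-R)\,ds$ over the paths from $x$ to $x'$ and over time-dependent $p$. Optimizing in $p$ at each time, we get
\[
\lambda(t,x,x')=\sup\{A_t(\varphi):~\varphi_0=x,~\varphi_t=x'\}.
\]
(For $\beta\le1$, the expression in (\ref{lp}) is concave in $p$ and finite for $p_1,p_2>0$. So rational $p$ suffice, and a nearly optimal $p$ can be chosen measurably.)

The set in Theorem~3.3 of \cite{FK}, which we denote by $\hat G_t$, consists of those $x$ for which some continuous path with $\varphi_0=x$ and $\varphi_t\in G_0$ satisfies $\lambda(s,x,\varphi_s)\ge0$ for all $s\le t$. Since $A_s(\varphi)\le\lambda(s,x,\varphi_s)$, we have $G_t\subset\hat G_t$. Thus Theorem~\ref{main} contains the assertion of \cite{FK} that $u^\e\to0$ outside $\hat G_t$.

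The set $\hat G_t$ is introduced in \cite{FK} as the analogue of the single-layer set $\{V=0\}$. However, it allows a different optimal path for each $s$. The next example shows that it must be replaced by (\ref{G}).

\medskip\noindent{\bf Example.}
Let $n=1$ and $G_0=[-2,-1]$. Take two identical layers with $a=\alpha=1$ and $c=\tilde c(x)(1-u)$ for $0\le u\le1$. Here $\tilde c$ is positive, bounded and Lipschitz, with $\tilde c(-1)=600$ and $\tilde c=1/2$ on $[0,\infty)$. Then $\ell=v^2/2-\tilde c(x)$. Let $1\le t<2$.

A path in $\mathcal C_{t,2}$ first reaches the origin at some time $s\le t$, and then $A_s\le s/2-2/s$. Hence $V(t,2)\le t/2-2/t<0$, and $u^\e(t,2,y)\to0$.

On the other hand, let $x,z\in[-1,3]$ and $s\ge1/2$. Move uniformly from $x$ to $-1$ in time $1/8$, wait there, and move to $z$ during the last $1/8$ units of time. This gives $\lambda(s,x,z)\ge600/4-2\cdot64>0$. Also, $\lambda(s,x,x)\ge0$ for all $s$. The path that rests at $x$ until time $1/2$ and then moves uniformly to $-1$ shows that $x\in\hat G_t$. So $2\in{\rm Int}(\hat G_t)$, although the solution tends to zero there.

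\section{Coefficients that do not depend on $x$.}\label{indep}

In this case $\ell=\ell(v)$ is convex and even, tends to infinity with $|v|$, and satisfies $\ell(0)<0$. So $\{\ell\le0\}$ is the unit ball of a norm $\|\cdot\|$, and $\{\ell=0\}$ is its unit sphere. By (\ref{lp}), the function $\lambda(t,x)$ in Section~2 of \cite{FK} equals $-t\ell(x/t)$. Our norm is therefore the one defined there by $\lambda(\|x\|,x)=0$. Let $d$ be the corresponding distance.

\begin{theorem}\label{huy}
If the coefficients do not depend on $x$, then $G_t=\{x:d(x,G_0)\le t\}$. For each $t>0$, the solution $u^\e(t,x,y)$ tends to zero on $\{d(x,G_0)>t\}$ and to one on $\{d(x,G_0)<t\}$, locally uniformly in $x$ and uniformly in $y$.
\end{theorem}

\proof
If $d(x,G_0)\le t$, then $\ell\le0$ along the uniform motion, in time $t$, from $x$ to a nearest point of $G_0$. So $x\in G_t$. Conversely, if $\varphi$ is as in (\ref{G}), Jensen's inequality gives $t\ell((\varphi_t-x)/t)\le-A_t(\varphi)\le0$, so $d(x,G_0)\le t$. It follows that $G_{t-}=\{x:d(x,G_0)<t\}$, and Theorem~\ref{main} applies.
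\qed

\medskip\noindent{\bf Remark.}
Theorem~2.2 of \cite{FK} is stated with ${\rm Int}(G_t)$ in place of $\{d(x,G_0)<t\}$, and its proof treats the two sets as equal. They are equal for all but countably many $t$. If $G_0$ is convex, then so is $d(\cdot,G_0)$, and they are equal for all $t$. At an exceptional time the statement with ${\rm Int}(G_t)$ can fail. Take $n=1$, $a=1$, $\tilde c=1/2$, and $G_0=[-2,-1]\cup[1,2]$. Then $G_1=[-3,3]$, while by (\ref{fk})
\[
u^\e(1,0,y)\le e^{1/(2\e)}\,\PP(\sqrt\e\,|W_1|\ge1)\le\sqrt{2\e/\pi}\to0.
\]

\section{Remarks and extensions.}\label{rem}

{\bf 1.} Suppose that the $c^k$ are bounded and do not depend on $u$, so that the equation is linear. The proof of Theorem~\ref{log} then shows that
\[
\e\ln u^\e(t,x,y)\to\sup_{\varphi\in\mathcal C_{t,x}}A_t(\varphi)=\sup_{x'\in G_0}\lambda(t,x,x')
\]
locally uniformly, which is the conclusion of Theorems~2.1 and~3.2 of \cite{FK}. Three changes are needed. First, the inequalities $\E g(X_t)\le u^\e\le1$ become $e^{-Ct/\e}\E g(X_t)\le u^\e\le e^{Ct/\e}$. Second, the right-hand sides of (\ref{tube}) and (\ref{dual}) acquire the term $C(t-s)$, and we use (\ref{dual}) only for $s=t$. Third, in the lower bound we require only that $A_t(\varphi)>b$, and we increase $K$ if necessary. The barrier is still negative on the bottom of the tube. Its sign inside the tube was used only to get $c-\tilde c\to0$, and now $c=\tilde c$.

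\medskip\noindent
{\bf 2.} Once the Markov family and the solution of (\ref{fk}) are given, the proofs of Theorems~\ref{log} and~\ref{main} use only the local Lipschitz continuity of $a^k$ and $\alpha^k$, rather than $C^2$ smoothness. They apply to any finite number of layers, with the maximum and the average in the definition of $H$ taken over all the layers.

\medskip\noindent
{\bf 3.} The condition $\beta>-1$ enters only through the bound $\e|\ln\psi_\e|\le C\e^{(1+\beta)/2}$ in Lemma~\ref{cell}. This bound is what makes the limit independent of $y$.

\end{document}
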